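# Forward di-jet production at the LHC in the $k_t$-factorization framework as a leading-power limit of QCD

Claude

*Autonomous unpublished manuscript*

## Abstract

Forward di-jets are commonly calculated in the hybrid $k_t$-factorization, with an unintegrated parton distribution function (UPDF) that contains an angular ordering constraint (AOC) and a free hard scale. We show that, as the momentum fraction $x_1$ of the forward system approaches one, a hybrid formula follows from QCD with power accuracy and with no such freedom. The AOC is replaced by the dependence of the projectile density on the momentum of the last emission. At order $\alpha_s^3$ we prove that the relative error is $O((1-x_1)Q/k_t)$, with $Q^2=x_1x_2s$, and that one eikonal term makes it $O(\sqrt{1-x_1})$ down to $k_t\to0$. The bounds cover all partonic channels, all $x_2$ and all non-negative parton densities. The underlying factorization of the matrix elements is proved for any number of resolved emissions at tree level, and for one emission at one loop. An expansion by regions then gives a finite next-to-leading order (NLO) cross-section. In this limit, no $k_t$-independent hard scale makes the Kimber-Martin-Ryskin (KMR) or the Martin-Ryskin-Watt (MRW) prescription agree with QCD.

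## I. Introduction

The jets recorded at the LHC carry information on the transverse motion of the colliding partons, which the DGLAP densities have integrated out. At small $x$ this motion is not negligible, and it is restored by the $k_t$-factorization [1]. The required UPDF can be obtained from the BFKL or the CCFM equations. A simpler route, taken in the KMR [2] and the MRW [3] prescriptions, generates the whole transverse momentum in the last step of a DGLAP ladder.

Forward di-jets are a natural test of these constructions. They are described by the hybrid formula [4], in which the large-$x$ projectile parton is collinear and the small-$x$ target gluon is off shell. Modarres et al. [5] evaluated this formula with the KMR and the MRW UPDF. They obtained agreement with the CMS data for a hard scale $\mu=\sqrt s/2$, far above the jet momenta, and found KMR to be at least as good as MRW. The neglect of the projectile's transverse momentum was argued from $x_1\sim1$, and its error was not estimated.

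The hybrid formula has since been extended to include saturation [6] and Sudakov logarithms [7]. The ambiguities of the last-step cut-off have been examined in [8]. An NLO scheme was derived in [9], in the limit where the parent target parton has infinite energy. It separates the projectile from the target by a rapidity scale.

Two earlier results are closest to the present work.

- The modified multi-Regge approximation [10] multiplies an off-shell matrix element by the full splitting function, so that both the collinear and the Regge limits are correct. The last emission is then cut off by rapidity ordering, as in KMR.
- Lustermans, Michel and Tackmann [11] showed that color-singlet production at $x_1\to1$ is governed by the fully unintegrated parton density. Their theorem has an on-shell hard function, and applies to generic $x_2$ and $k_t^2\sim(1-x_1)Q^2$. They mention jets as a possible extension.

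We take the product form from the first and the kinematic limit from the second. The new step is to prove that the error of the product is of the order of the emission angle, uniformly between the two limits, and that $x_1\to1$ forces this angle to be small. This gives an error bound for a measured di-jet cross-section. It extends to arbitrarily small $x_2$ and to $k_t\sim Q$, where the on-shell hard function of [11] no longer suffices. To our knowledge no such bound was available for the hybrid formula.

The paper is organized as follows. The section II defines the UPDF. The section III gives the master equation and its error bounds. The section IV contains the proofs and the extension to the NLO, and the section V discusses the consequences for KMR and MRW.

## II. The UPDF in the $k_t$-factorization framework

Let $F_a(x)\ge0$ be $x$ times the collinear density of the parton $a$ at a fixed scale, with $F_a=0$ for $x>1$. Let $P_{ca}(z)$ be the real LO splitting functions and $C_a$ the Casimir of $a$. At first order in $\alpha_s$, the KMR UPDF is

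$$
f_c^{KMR}(x,k_t^2,\mu^2)=\frac{\alpha_s}{2\pi}\sum_a\int_x^{1-\Delta}dz\,P_{ca}(z)F_a(x/z),\qquad \Delta=\frac{k_t}{k_t+\mu}.\tag{1}
$$

The LO-MRW prescription applies the cut-off only to the emitted gluons. The NLO-MRW prescription has the same soft cut-off, and adds the condition $1-z>k_t^2/\mu^2$.

We shall use instead

$$
f_c^{(b)}=\frac{\alpha_s}{2\pi}\sum_a\int_{x_2}^{1}dz\,P_{ca}(z)F_a\!\left(\frac{x_2}{z}\right)\frac{F_b\big(x_1+t/(x_2s)\big)}{F_b(x_1)},\qquad t=\frac{z\,k_t^2}{1-z}.\tag{2}
$$

Here $b$ is the projectile parton, and $t/(x_2s)$ is the extra momentum fraction it must supply to put the last emission on shell. The integral ends by itself at $t=(1-x_1)x_2s$, so no AOC is imposed.

The process-independent object in the equation (2) is the fully unintegrated density $B_c(t,x,\mathbf k)$ [12], a relative of the doubly unintegrated densities of [13]. For $k_t\ne0$ its first term is

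$$
xB_c=\frac{\alpha_s}{2\pi^2k_t^2}\sum_a\int_x^1dz\,P_{ca}(z)F_a(x/z)\,\delta\!\left(t-\frac{zk_t^2}{1-z}\right).\tag{3}
$$

## III. The di-jet production in the p-p collisions

We write $p^\pm=p^0\pm p^3$ and let the projectile move in the plus direction. For two jets with total momentum $K=p_1+p_2$, define

$$
x_{1,2}=\frac{K^\pm}{\sqrt s},\qquad Q^2=x_1x_2s,\qquad \mathbf k=\mathbf K_\perp,\qquad \kappa=\frac{k_t}{Q},\qquad \delta=\frac{1-x_1}{x_1}.
$$

The remaining variables are $\zeta=p_1^+/K^+$ and the angle $\varphi$ between $\mathbf k$ and $\mathbf P=\bar\zeta\,\mathbf p_{1\perp}-\zeta\,\mathbf p_{2\perp}$. We use $\bar\zeta=1-\zeta$ and $\bar z=1-z$. One has $\mathbf P^2=\zeta\bar\zeta Q^2(1-\kappa^2)$.

The jets are anti-$k_t$ jets of radius $R$. They are required to be hard: $p_{1t}$, $p_{2t}$ and the di-jet mass are at least $\lambda Q$, for a fixed $\lambda>0$. These conditions define a compact region of $(\zeta,\varphi,\kappa)$, which includes $\kappa=0$.

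For $k_t>0$, the cross-section starts with $a+b\to1+2+q$, where $a$ comes from the target and $\mathbf q_\perp=-\mathbf k$. We parameterize the unobserved parton by

$$
\omega=\frac{q^-}{K^-}=\frac{1-z}{z},\qquad \theta=\frac{\kappa}{\omega},\qquad \eta=\frac{q^+}{K^+}=\theta\kappa .\tag{4}
$$

Then $\ln\theta$ is the rapidity of $q$ relative to the di-jet, and small $\theta$ means emission along the target. The incoming momentum fractions are $x_1(1+\eta)$ and $x_2/z$. Therefore

$$
\eta\le\delta,\qquad \theta\le\delta/\kappa.\tag{5}
$$

Let $|\mathcal M|^2$ be averaged over the initial states and summed over the final colors, helicities and flavors. Put $G_{ab}=z^2k_t^2|\mathcal M|^2/(2g^2)$ and $d\Omega=dy_1dy_2d^2p_{1\perp}d^2p_{2\perp}$.

The three-body phase space gives $F_aF_b|\mathcal M|^2dy_q/(256\pi^5\hat s^2)$, with $\hat s=Q^2(1+\eta)/z$ and $|dy_q|=dz/(z\bar z)$. The complete $O(\alpha_s^3)$ cross-section is thus

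$$
\frac{d\sigma}{d\Omega}=\mathcal I\left[\frac{\Theta_RG_{ab}}{(1+\eta)^2}\right],\qquad
\mathcal I[X]\equiv\frac{\alpha_s}{32\pi^4Q^4k_t^2}\sum_{a,b}\int_{x_2}^1\frac{dz}{z\bar z}F_a\!\left(\frac{x_2}{z}\right)F_b\big(x_1(1+\eta)\big)X_{ab},\tag{6}
$$

where $\Theta_R$ keeps $q$ outside both jets.

Let $h_{bg}(\kappa)$ be the squared off-shell matrix element of $b+g^*\to1+2$, given in the appendix A. For a quark or an antiquark $c$, let $h_{bc}$ be the on-shell one at $\hat t/\hat s=-\bar\zeta$. Both are summed over the flavors of the jets. The master equation is

$$
\frac{d\sigma_{hyb}}{d\Omega}=\frac{1}{16\pi^3Q^4k_t^2}\sum_{b,c}F_b(x_1)f_c^{(b)}h_{bc}=\mathcal I[A_{ab}],\tag{7}
$$

with $A_{ab}=\sum_c\mathcal P_{ca}h_{bc}$ and $\mathcal P_{ca}=z\bar zP_{ca}(z)$.

For very small $k_t$ we also need the wide-angle soft radiation,

$$
\frac{d\sigma_{soft}}{d\Omega}=\mathcal I\big[\Theta_RE_{ab}-2C_ah_{ba}(0)\big],\qquad
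E_{ab}=-\frac{k_t^2}{2}\sum_{i\ne j}\frac{p_i\!\cdot\! p_j\,\langle T_i\!\cdot\! T_j\rangle}{(p_i\!\cdot\! q)(p_j\!\cdot\! q)}.\tag{8}
$$

The sum runs over the four Born partons, at $\kappa=0$ and the same $K^\pm$, $\zeta$ and $\varphi$. The brackets denote the color-correlated squared Born amplitude.

**Theorem.** *There are constants $\mathcal C$ and $\delta_0>0$, depending only on $\lambda$, $R$ and $n_f$, with the following property. For $\delta\le\delta_0$, every $x_2$, every $k_t>0$ and all non-negative densities,*

$$
|d\sigma-d\sigma_{hyb}|\le\mathcal C\,\min\{1,\ \delta Q/k_t\}\,d\sigma_{hyb},\tag{9}
$$

$$
|d\sigma-d\sigma_{hyb}-d\sigma_{soft}|\le\mathcal C\sqrt\delta\;d\sigma_{hyb}.\tag{10}
$$

The region $k_t\sim Q$ is open only when $x_2\lesssim\delta$. There the relative error of the equation (7) is $O(1-x_1)$, and it does not grow as $x_2\to0$.

## IV. The error analysis

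### A. The tree-level matrix elements

We allow $m\ge1$ unobserved partons. In the frame and units where $K^\pm=1$, write

$$
(q_j^+,q_j^-,\mathbf q_{j\perp})=\left(\theta\kappa\frac{\mathbf u_j^2}{\xi_j},\ \omega\xi_j,\ \kappa\mathbf u_j\right),\qquad \sum_j\xi_j=1,\quad\sum_j\mathbf u_j=-\frac{\mathbf k}{k_t},
$$

with $z=1/(1+\omega)$ and $\theta=\kappa/\omega$. The Cauchy-Schwarz inequality gives $\sum_jq_j^+\ge\theta\kappa$, so the bound (5) on $\theta$ holds for every $m$.

The emissions are called resolved when $\xi_j$, $|\mathbf u_j|^{\pm1}$ and $|\mathbf u_i/\xi_i-\mathbf u_j/\xi_j|$ are all bounded below. For $m=1$ this is no restriction. We fix $\theta_0$ so small that $\theta\le\theta_0$ keeps the emissions away from the jets, and set $G=z^2k_t^{2m}|\mathcal M|^2/(2g^2)^m$.

Let $c$ be the net flavor passed from the target side to the jets. We use three established limits of tree amplitudes.

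- **(C)** For $\kappa\to0$ at fixed $z$, $G$ tends to the multi-collinear splitting matrix contracted with the on-shell Born matrix [14,15]. The limit is zero unless $c$ is the flavor of a single parton.
- **(R)** For $z\to0$ at fixed $\kappa$, $G\to\Phi_a(\xi,\mathbf u)\,h_{bg}(\kappa)$ if $c=g$, where $\Phi_a$ is independent of the jets. Otherwise $G\to0$ [16].
- **(S)** For $\omega\to0$ at fixed $\theta$, $G$ has a finite limit. For $m=1$ the limit, summed over the flavors, is $E_{ab}$ [14].

In a massless four-parton tree amplitude, three helicities fix the fourth. Together with parity, this makes the Born matrix proportional to the identity in the helicity of $c$. The limit (C) is therefore $\mathcal P_{ca}(z;\xi,\mathbf u)\,h_{bc}(0)$, with the spin-averaged splitting function. For $m=1$ this is the $\mathcal P_{ca}$ of the equation (7).

**Proposition 1.** *For resolved emissions and $\theta\le\theta_0$,*

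$$
G_{ab}=\sum_c\mathcal P_{ca}(z;\xi,\mathbf u)\,h_{bc}(\kappa)+O(\theta),\tag{11}
$$

*uniformly in $0<z<1$ and in the hard region.*

*Proof.* We cover the domain by two charts. The chart I is $\omega\ge1$, with coordinates $r=1/\omega$ and $\kappa$, so that $\theta=r\kappa$. The chart II is $\omega\le1$, with coordinates $\theta$ and $\omega$, so that $\kappa=\theta\omega$. The other variables range over a compact set. We call a function a *unit* if it is analytic and strictly positive on the chart, including its axes.

Let $I$ be a set of final partons with total momentum $p_I$, and let $\bar I$ be its complement in the final state. Every propagator denominator is either $p_I^2$ or

$$
-(p_a-p_I)^2=p_I^+p_{\bar I}^-+\mathbf p_{I\perp}^2 .
$$

Both are sums of non-negative terms. The pair invariants that make up $p_I^2$ are $\kappa^2$, $\omega$ and $1$ times a unit, for two emissions, an emission and a jet, and two jets respectively. Each denominator is then a unit times the following monomial.

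| Denominator | Content | Chart I | Chart II |
|---|---|---|---|
| $p_I^2$ | emissions only | $\kappa^2$ | $\theta^2\omega^2$ |
| $p_I^2$ | one jet and emissions | $1/r$ | $\omega$ |
| $p_I^2$ | both jets and emissions | $1/r$ | $1$ |
| $p_I^2$ | the jets only | $1$ | $1$ |
| $-(p_a-p_I)^2$ | no jet in $I$ | $\kappa^2$ | $\theta^2\omega$ |
| $-(p_a-p_I)^2$ | $\bar I$ is one jet | $1$ | $1$ |
| $-(p_a-p_I)^2$ | $\bar I$ is one jet and emissions | $1/r$ | $1$ |
| $-(p_a-p_I)^2$ | no jet in $\bar I$ | $1/r$ | $\omega$ |

Only the fifth row needs a comment. There the denominator is $\kappa^2[\alpha(r+\bar\xi)+\mathbf u_I^2]$, with $\alpha=\sum_{I}\mathbf u_j^2/\xi_j$, $\bar\xi=\sum_{\bar I}\xi_j$ and $\mathbf u_I=\sum_I\mathbf u_j$. It stays positive at $r=0$, because $\bar\xi=0$ implies $\mathbf u_I^2=1$.

In the Feynman gauge, with ghosts removing the unphysical polarizations, $|\mathcal M|^2$ is a polynomial in the scalar products divided by these denominators. So in each chart $G$ is an analytic function divided by a monomial. By (C), (R) and (S), $G$ has a finite limit on each axis away from the corner. The monomial must therefore cancel, and $G$ is analytic on both axes and at the corner.

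Now take each flavor $c$ separately in the chart I. The limits (C) and (R) must agree at the corner, and $h_{bc}(0)>0$. Hence $\mathcal P_{ga}|_{z=0}=\Phi_a$, while $\mathcal P_{ca}|_{z=0}=0$ for a quark.

It follows that $G-\sum_c\mathcal P_{ca}h_{bc}$ is analytic and vanishes on both axes. It is thus divisible by $r\kappa=\theta$. In the chart II it vanishes at $\theta=0$ by (C), and is again divisible by $\theta$. The quotients are bounded by compactness. ∎

### B. The bounds on the cross-section

Take $m=1$. We first note that $A_{ab}$ is bounded below by a positive constant. Indeed, the $h_{bc}$ are strictly positive in the hard region (see the appendix A), and

$$
\mathcal P_{gg}=3(1+z^4+\bar z^4),\qquad \mathcal P_{qq}+\mathcal P_{gq}=C_F\big[z(1+z^2)+\bar z(1+\bar z^2)\big]\ge C_F .
$$

The measure in $\mathcal I$ is non-negative, so it suffices to bound the integrands pointwise. The factor $(1+\eta)^{-2}$ contributes an error $O(\eta)$, and $\eta\le\min\{\theta,\delta\}$.

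Write $E^0=2C_ah_{ba}(0)$. This is the value of $A$ at $\omega=0$, and also the value of $E$ at $\theta=0$. There are three regions.

*(i) $\theta\le\theta_0$ and $\omega\ge1$.* Here $\Theta_R=1$. Both $G-A$ and $E-E^0$ are $O(\theta)$, and $\theta^2=\eta/\omega\le\delta$.

*(ii) $\theta\le\theta_0$ and $\omega\le1$.* Again $G-A=O(\theta)$. The analytic function $G-A-(E-E^0)$ vanishes at $\theta=0$ by (C), and at $\omega=0$ by (S). It is therefore $O(\theta\omega)$, and $(\theta\omega)^2=\eta\omega\le\delta$.

*(iii) $\theta\ge\theta_0$.* Here $\omega=\eta/\theta^2$ and $\kappa=\eta/\theta$ are $O(\delta)$, so $A=E^0+O(\delta)$.

For bounded $\theta$, with $q$ outside the jets, the last column of the table still applies. So $G$ is analytic in $\omega$, and $G=E+O(\delta)$. For large $\theta$, exchanging the two protons maps $(\theta,\omega)$ to $(1/\theta,\eta)$. The mirror image of the chart II then shows that $G$ is bounded and equals $E+O(\eta)$.

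In this region we conclude that $\Theta_RG-A$ is bounded and equals $\Theta_RE-E^0+O(\delta)$.

In all three regions, $\Theta_RG-A=O(\min\{1,\theta\})$ and $\Theta_RG-A-(\Theta_RE-E^0)=O(\sqrt\delta)$. With the equation (5), this proves the bounds (9) and (10). ∎

### C. The one-loop matrix elements

Let $G^{(1)}$ be the interference of the tree and the one-loop five-parton amplitudes, normalized as $G$. Its poles are minimally subtracted at $\mu\sim Q$.

The explicit amplitudes [17] are finite sums of terms of the following form. A polynomial in the momenta, divided by a product of invariants $s_{ij}$, multiplies one of:

- at most two logarithms of the invariants;
- a dilogarithm $\mathrm{Li}_2(1-\varrho)$, where $\varrho$ is a ratio of two invariants;
- one of the functions $L_0(\varrho)=\ln\varrho/(1-\varrho)$, $L_1$, $L_2$, which absorb the apparent poles at $\varrho=1$.

The collinear limit is [15]

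$$
G^{(1)}\to\sum_c\big[\mathcal P^{(1)}_{ca}h_{bc}(0)+\mathcal P_{ca}\bar h^{(1)}_{bc}\big]+2C_a\bar z^2h_b^{lin}\cos2\varphi .\tag{12}
$$

Here $\mathcal P^{(1)}$ is the one-loop splitting function. The on-shell one-loop term has an unpolarized part $\bar h^{(1)}$ and a linearly polarized part $h^{lin}$. The factorization-violating terms of the amplitude are phases at this order, and cancel in the interference.

In the Regge limit the flavor-changing channels are power suppressed, and Reggeization fixes the logarithm [18]:

$$
G^{(1)}\to2C_a\Big[\frac{\alpha_sC_A}{\pi}\ln\frac{\mu^2}{k_t^2}\ln\frac1z\;h_{bg}(\kappa)+v_{ab}(\kappa)\Big].\tag{13}
$$

This equation defines $v_{ab}$. In the soft limit $G^{(1)}$ grows at most logarithmically [14].

Let $2C_ae_a(k_t)$ be the $z$-independent term of $\mathcal P^{(1)}_{ga}$ as $z\to0$. We define the one-loop off-shell matrix element by

$$
h^{(1)}_{bg}(\kappa)=v_{ab}(\kappa)-e_a\,h_{bg}(\kappa),
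$$

and put $h^{(1)}_{bc}=\bar h^{(1)}_{bc}$ for quarks. No rapidity scale enters. The argument below allows $h^{(1)}_{bg}$ to depend on $a$.

**Proposition 2.** *As $\kappa\to0$, $h^{(1)}_{bg}(\kappa)$ tends to $\bar h_{bg}^{(1)}+h_b^{lin}\cos2\varphi$. For $\theta\le\theta_0$ and $L=1+|\ln\kappa|+|\ln\omega|$,*

$$
G^{(1)}_{ab}=\sum_c\big[\mathcal P^{(1)}_{ca}h_{bc}+\mathcal P_{ca}h^{(1)}_{bc}\big]+\big(2C_a\bar z^2-\mathcal P_{ga}\big)h_b^{lin}\cos2\varphi+O(\theta L^2).\tag{14}
$$

*Proof.* By the table, the ten invariants are, up to sign, units times $\kappa^2$, $1$ or $1/r$ in the chart I. In the chart II they are units times $\theta^2\omega$, $\omega$ or $1$. So each $|\varrho|$ is a unit times a monomial or the inverse of a monomial. No ratio such as $r/\kappa$ occurs.

The listed functions are analytic at finite non-zero $\varrho$. Near $\varrho=0$ or $\infty$ they are polynomials of degree at most two in $\ln|\varrho|$, with meromorphic coefficients. Near any point of the axes, $G^{(1)}$ is therefore a polynomial of degree at most two in the logarithms of the coordinates. Its coefficients have poles only on the axes.

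A logarithm is not meromorphic, and the three limits grow only logarithmically. Hence each coefficient is separately free of poles.

Restricting the coefficients to the two axes of the chart I gives the expressions (12) and (13), which must agree at the corner. This has three consequences:

- $\mathcal P^{(1)}_{ga}$ has the same $\ln(1/z)$ term as the equation (13);
- $\mathcal P^{(1)}_{ca}\to0$ as $z\to0$ for a quark;
- $h^{(1)}_{bg}$ has the stated limit.

The explicit terms of the equation (14) thus reproduce $G^{(1)}$ on both axes of the chart I, and on $\theta=0$ in the chart II. Every coefficient of the difference is divisible by $\theta$. ∎

### D. The NLO cross-section

We now assemble the $O(\alpha_s^4)$ terms for $k_t\gg\delta Q$ and small $R$. This step uses the expansion by regions [19]. We do not prove a bound like the equation (9) for its remainder.

The virtual term is given by the equation (14). In the real term, at least one parton outside the jets has $q_t\ge k_t/2$, and so lies within an angle $O(\delta/\kappa)$ of the target. The other additional parton has three possibilities.

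1. It is also close to the target. The equation (11) with $m=2$ then gives $h_{bc}$ times the triple-collinear splitting function. Together with $\mathcal P^{(1)}$, its integral at fixed $t$, $x_2$ and $\mathbf k$ is the known two-loop $B_c$ [20].
2. It lies inside a jet. This gives the one-loop jet functions $J_{1,2}$ of [21].
3. It lies elsewhere. Since $q^+\le\delta K^+$, it is soft, and its recoil is negligible compared with $k_t$. It sees the target side as a single line of color $c$. This gives the soft function $S(\ell)$ of the appendix B, where $\ell$ is its plus momentum.

The overlaps of these regions are scaleless. The result is

$$
\frac{d\sigma}{d\Omega}=\sum_{b,c}\int\frac{dt\,d\ell}{16\pi^2Q^4}\,F_b\!\left(x_1+\frac{t}{x_2s}+\frac{\ell}{\sqrt s}\right)x_2B_c(t,x_2,\mathbf k)\,\big\langle(h+h^{(1)})\,S(\ell)\,J_1J_2\big\rangle_{bc}+\frac{d\sigma_{lin}}{d\Omega},\tag{15}
$$

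to be expanded through $\alpha_s^4$. The last term is $\mathcal I$ applied to the $h^{lin}$ term of the equation (14). Any dependence of $h^{(1)}$ on $a$ is kept inside the sum in the equation (3). The appendix B verifies that all the poles cancel, apart from the one absorbed by $F_b$.

## V. Results, Discussions and Conclusions

The theorem provides an exact standard against which the last-step prescriptions can be tested. Let $F_b\propto(1-x)^n$ near $x=1$. Fix $x_2$, let the target densities be smooth and positive, and take $\kappa=\delta^\chi$ with $1/2<\chi<1$. The error in the equation (9) then vanishes as $\delta\to0$.

Since $P_{cc}\to2C_c/(1-z)$, the equations (2) and (1) give

$$
f_c^{(b)}=\frac{\alpha_sC_c}{\pi}F_c(x_2)\Big[\ln\frac{\delta Q^2}{k_t^2}+O(1)\Big],\qquad
f_c^{KMR}=\frac{\alpha_sC_c}{\pi}F_c(x_2)\Big[\ln\frac{\mu}{k_t}+O(1)\Big].
$$

The second form holds for $\mu\gtrsim k_t$, and it also holds for both MRW prescriptions. The coefficients of $\ln k_t$ differ by a factor of two. Agreement requires $\ln(\mu/Q)\simeq(1-\chi)\ln\delta$. A scale that does not depend on $k_t$ can satisfy this for at most one $\chi$. For $\mu\sim Q$, the three prescriptions overestimate the $O(\alpha_s^3)$ cross-section by the limiting factor $\chi/(2\chi-1)$.

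The weight in the equation (2) acts on all the splitting functions alike. In this respect it resembles KMR more than LO-MRW, in line with the preference reported in [5]. The reason suggested there, a resummation of $\ln(1/x)$ by the KMR form of the AOC, does not apply. The real terms of the two gluon densities differ only by the integral of $P_{gq}$ over $z>1-\Delta$, which generates no $\ln(1/x)$.

One can also extract the scale that best imitates the equation (2). We have $dz/(z\bar z)=dt/t$, and the KMR cut-off reads $t<\mu k_t$. For $t_0\ll t_m=(1-x_1)x_2s$,

$$
\int_{t_0}^{t_m}\frac{dt}{t}\Big(1-\frac{t}{t_m}\Big)^n\simeq\ln\frac{t_m}{t_0}-H_n ,
$$

where $H_n$ is the harmonic number. Wherever the rest of the integrand varies slowly with $\ln t$, the equivalent scale is therefore

$$
\mu_{\rm eff}=e^{-H_n}\,\frac{(1-x_1)\,x_2\,s}{k_t}.\tag{16}
$$

As an illustration, take $\sqrt s=7$ TeV, jets of $50$ GeV at $y=4$ and $y=0$, and $n=3$. Then $\mu_{\rm eff}\approx3$ TeV at $k_t=10$ GeV. This suggests why $\mu=3.5$ TeV was successful in [5]. It is only an estimate, since here $x_1\approx0.4$. The five-gluon formula of the appendix A does show that the integrand of the equation (7) remains accurate on both sides of a central jet.

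In summary, the hybrid $k_t$-factorization for forward di-jets is the leading term of an expansion of QCD in $1-x_1$, uniformly in $x_2$. Its UPDF is the fully unintegrated density, folded with the projectile density. The bounds (9) and (10), and the factorizations (11) and (14), are proved from the quoted properties of the amplitudes. The NLO formula (15) rests on the expansion by regions.

These are fixed-order statements. We have not resummed $\ln\delta$ or $\ln x_2$, evaluated the constant $\mathcal C$, or compared with data. Much of the existing CMS sample has $1-x_1$ of order one, where the bounds give no control.

## Appendix A: The matrix elements of the partonic sub-processes

Let $d_1$ and $d_2$ be the flavors of the jets, with Casimirs $C_1$ and $C_2$. The known off-shell matrix elements [4,6] can be written together as

$$
h_{bg}=\frac{g^4Q^4}{8}\sum_{d_1,d_2}\zeta\bar\zeta P_{d_1b}(\zeta)\,
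\frac{(C_b+C_1-C_2)\bar\zeta^2p_{1t}^2+(C_b+C_2-C_1)\zeta^2p_{2t}^2+(C_1+C_2-C_b)\mathbf P^2}{p_{1t}^2\,p_{2t}^2\,\mathbf P^2}.\tag{A1}
$$

The color dependence, needed in the equation (15), is that of

$$
T_1\big[\psi(\mathbf P)+\psi(\mathbf p_{2\perp})\big]+T_2\big[\psi(\mathbf P)-\psi(\mathbf p_{1\perp})\big],\qquad \psi(\mathbf v)=\mathbf v/\mathbf v^2,
$$

acting on the color tensor of $b\to d_1d_2$.

The function (A1) is analytic in $\kappa$, and reduces to the on-shell result at $\kappa=0$. It is also strictly positive. Two of its three color coefficients equal $3$, and the third equals $3$ or $-1/3$. The vectors $\bar\zeta\mathbf p_{1\perp}$, $\zeta\mathbf p_{2\perp}$ and $\mathbf P$ form a triangle, so each square is at most twice the sum of the other two.

As an independent check, consider five gluons. The exact result is [22]

$$
|\mathcal M|^2=\frac{27}{8}g^6\sum_{i<j}s_{ij}^4\sum_{12\ \rm orderings}\frac{1}{s_{12}s_{23}s_{34}s_{45}s_{51}}.
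$$

Define $\rho_i=e^{y_q-y_i+i(\varphi_q-\varphi_i)}$ and $\beta_i=p_i^-/K^-$, and put

$$
U_i=|1-\rho_i|^{-2},\qquad V_i=|\rho_i|^2U_i,\qquad W=|\rho_1-\rho_2|^2U_1U_2 .
$$

Inserting $q$ into the three orderings of $a,b,1,2$ gives the exact ratio in this channel,

$$
\frac GA=\frac{N}{(1+\eta)^2(1+\zeta^4+\bar\zeta^4)(1+z^4+\bar z^4)}\cdot\frac{D}{2(\zeta^2p_{2t}^2+\bar\zeta^2p_{1t}^2+\mathbf P^2)},\tag{A2}
$$

where

$$
\begin{aligned}
N={}&(1+\eta)^4+\zeta^4+\bar\zeta^4+\bar z^4\big[(1+\eta)^4+\zeta^4U_1^{-4}+\bar\zeta^4U_2^{-4}\big]\\
&+z^4\big[(1+\eta)^4(\beta_1^4+\beta_2^4)+(1-\kappa^2)^4\big]+\eta^4,\\
D={}&\zeta^2p_{2t}^2(1+V_1+W+U_2)+\bar\zeta^2p_{1t}^2(1+V_2+W+U_1)\\
&+\mathbf P^2(U_1+V_1+U_2+V_2).
\end{aligned}
$$

The quantities $\rho_i$ and $\eta$ are $O(\theta)$. So are $z\kappa^2$ and $z(\beta_1-\bar\zeta)=z(p_{1t}^2-p_{2t}^2)/Q^2$, and likewise $z(\beta_2-\zeta)$. Hence $G/A=1+O(\theta)$, as the equation (11) requires.

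For a forward-central pair, let $\bar\zeta$, $\rho_1$ and $\eta$ tend to zero at fixed $\rho_2$. The equation (A2) becomes

$$
\frac GA\to1+\frac{\cos(\varphi_q-\varphi_2)}{2\,[\cosh(y_q-y_2)-\cos(\varphi_q-\varphi_2)]}.
$$

The deviation from unity is confined to the neighborhood of the central jet.

## Appendix B: The soft function and the cancellation of the poles

We work in $4-2\epsilon$ dimensions. Put $\mathbf v=\mathbf q_\perp/q^+$ and $\mathbf v_j=\mathbf p_{j\perp}/p_j^+$, so that $\mathbf v_b=0$ and the line $c$ is at infinity. The one-loop soft function is

$$
S^{(1)}(\ell)=-\frac{\alpha_s}{\pi}\frac{(\mu^2e^{\gamma_E})^\epsilon}{\ell^{1+2\epsilon}}\sum_{i<j}T_i\!\cdot\! T_j\int\frac{d^{2-2\epsilon}v}{\pi^{1-\epsilon}}\frac{\Theta_R\,|\mathbf v_i-\mathbf v_j|^2}{|\mathbf v-\mathbf v_i|^2|\mathbf v-\mathbf v_j|^2}.
$$

Over the whole plane, the integral vanishes for the dipoles containing $c$. For the others it equals

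$$
-\frac2\epsilon\,\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}\,|\mathbf v_i-\mathbf v_j|^{-2\epsilon}.
$$

Up to $O(R^2)$, the disc around a jet $j$ contributes $-(R|\mathbf v_j|)^{-2\epsilon}/[\epsilon\,\Gamma(1-\epsilon)]$ to each dipole ending on it. This must be subtracted.

Take the Laplace transform with the weight $e^{-\nu\ell}$, and put $\bar\nu=\nu e^{\gamma_E}$. Color conservation gives

$$
\tilde S^{(1)}=-\frac{\alpha_s}{2\pi}\Big(\frac1{\epsilon^2}+\frac{\pi^2}{4}\Big)\Bigg[2\!\!\sum_{i<j\in\{b,1,2\}}\!\!T_i\!\cdot\! T_j\Big(\frac{\mu^2\bar\nu^2}{|\mathbf v_i-\mathbf v_j|^2}\Big)^{\epsilon}+\sum_{j=1,2}C_j\Big(\frac{\mu^2\bar\nu^2}{R^2\mathbf v_j^2}\Big)^{\epsilon}\Bigg].\tag{B1}
$$

The renormalized function is the $\epsilon^0$ term.

In units of $\alpha_s/2\pi$, with $\gamma_q=3C_F/2$ and $\gamma_g=11C_A/6-n_f/3$, the other poles are [23,21,12]

$$
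\begin{aligned}
h^{(1)}:&\quad-\sum_i\Big(\frac{C_i}{\epsilon^2}+\frac{\gamma_i}{\epsilon}\Big)+\frac1\epsilon\sum_{i\ne j}T_i\!\cdot\! T_j\ln\frac{\mu^2}{|s_{ij}|},\qquad i,j\in\{b,c,1,2\},\\
J_j:&\quad\frac{C_j}{\epsilon^2}+\frac1\epsilon\Big(C_j\ln\frac{\mu^2}{p_{jt}^2R^2}+\gamma_j\Big),\\
B_c:&\quad\frac{2C_c}{\epsilon^2}+\frac1\epsilon\Big(2C_c\ln\frac{\mu^2\bar\nu}{K^-}+\gamma_c\Big).
\end{aligned}
$$

Here $|s_{cj}|=K^-p_j^+$, and $|s_{ij}|=p_i^+p_j^+|\mathbf v_i-\mathbf v_j|^2$ otherwise.

The first line follows from the five-parton poles. Indeed, $|s_{aj}|=|s_{cj}|/z$ and $|s_{qj}|=\omega|s_{cj}|(1+O(\theta))$. By color conservation, the factors $z$ and $\omega$ contribute only to $\mathcal P^{(1)}$.

Now add these poles to those of the equation (B1), using

$$
2\sum_{i<j\in\{b,1,2\}}T_i\!\cdot\! T_j=C_c-C_b-C_1-C_2 .
$$

The double poles, the color correlations and the dependence on $R$ all cancel. The remainder is

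$$
\frac1\epsilon\big[2C_b\ln(\bar\nu K^+)-\gamma_b\big].
$$

This is minus the large-moment DGLAP kernel of the projectile divided by $\epsilon$, and it is removed by the renormalization of $F_b$.
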